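\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\title{Kernel estimates for 2D real analytic multipliers\\ by integration along convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Background and Theorem Statements.}

In this paper we give a short proof of Greenblatt's sharp estimates [G1] for the convolution kernels of planar multipliers built from powers of real analytic functions. We sweep out a neighborhood of the origin by convex curves along which the multiplier varies slowly, and apply the Van der Corput lemma on each curve. That lemma and the classical Puiseux factorization are the only results we quote. All the theorems stated in section 1 of [G1] are recovered.

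Write $z=(x,y)$ and $\xi=(t,u)$. The multipliers in question are compactly supported, and after any point of the support is translated to the origin they have the local form $\alpha g$, where
\begin{equation}\label{g}
g(z)=\chi_E(z)\prod_{i=1}^n|f_i(z)|^{\gamma_i}.
\end{equation}
Each $f_i\not\equiv 0$ is real analytic near the origin, and the $\gamma_i$ are any real numbers for which $g$ is integrable there. The set $E$ is a disk centered at the origin, or a nonempty union of some of the regions into which finitely many arcs from the origin cut such a disk. Each arc is half of a graph $y=\varphi(|x|^{1/N})$ or $x=\varphi(|y|^{1/N})$, with $\varphi$ real analytic and $\varphi(0)=0$. The amplitude $\alpha$ is $C^1$ away from the origin, with
\begin{equation}\label{amp}
|\alpha(z)|\le A,\qquad |\nabla\alpha(z)|\le A|z|^{-1}.
\end{equation}
Smooth cutoffs can be absorbed into $\alpha$, and translating a multiplier does not change the modulus of its kernel. So by a partition of unity, the object to be estimated is
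\[
K(\xi)=\int \alpha(z)g(z)e^{i\xi\cdot z}\,dz,
\]
with $\alpha$ supported in a small disk about the origin.

The proof in [G1] rests on a resolution of singularities algorithm developed in [G2], [G3], [G4], which turns the $f_i$ and their derivatives into approximate monomials on a collection of slivers. Each sliver is then decomposed dyadically in two variables and estimated in both of them. Finally the slivers are regrouped into two kinds of wedges by following the steps of the algorithm. The same algorithm underlies the recent work [G6] on weighted surface measures, and we know of no other earlier proof of the results of [G1]. For a different route from oscillatory integrals to measures of slabs, for semialgebraic phases and by means of o-minimality, see [BGZZ].

Several of our ingredients are borrowed. The majorant in Lemma \ref{tri} is essentially (3.23) of [G1], and the dyadic use of the Van der Corput lemma and the passage from the majorant to decay rates also follow that paper. The use of Puiseux factorization for oscillatory integrals follows Phong and Stein [PS]. Linear interpolation between two graphs is a standard way to parametrize a cell, familiar from the Yomdin--Gromov lemma (see [BN]), and one-dimensional estimates are integrated over a family of rays in [G5]. The positivity argument in section 4 is classical; section 1.1 of [BGZZ] traces it to Stein and Hua. What we believe to be new is the choice of curves in Lemma \ref{curves}, which makes the resolution algorithm, the second dyadic decomposition and the regrouping unnecessary.

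We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. Constants may depend on the data in \eqref{g} and on neighborhoods and directions that have been fixed, but never on $\alpha$ or $\xi$. Let $F_i$ be the lowest nonzero homogeneous part of the Taylor series of $f_i$. Let $\LL$ be the finite, possibly empty, set of lines through the origin on which some $F_i$ vanishes or to which a boundary arc of $E$ is tangent at the origin. The decay rates are defined by two lemmas, which we prove at the end of section 2.

\begin{lemma}\label{disk}
There are $\epsilon>0$ and $d\in\{0,1\}$ such that $\int_{|z|<r}g\sim r^\epsilon|\ln r|^d$ for small $r>0$.
\end{lemma}

\begin{lemma}\label{strip}
{\bf a)} For each unit vector $v$ there are $\delta_v>0$, $e_v\in\{0,1\}$ and $c_v\in(0,1)$ such that, for each fixed $c\in(0,c_v)$,
\begin{equation}\label{stripmass}
\int_{|z\cdot v|<r,\ |z\cdot v^\perp|<c}g\ \sim\ r^{\delta_v}|\ln r|^{e_v}\qquad(0<r<c).
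\end{equation}
{\bf b)} Only finitely many pairs $(\delta_v,e_v)$ occur. If $v$ is perpendicular to no line of $\LL$, then $(\delta_v,e_v)=(\epsilon,d)$ when $\epsilon<1$, and $\delta_v\ge1$ when $\epsilon\ge 1$.
\end{lemma}

For $\lambda\ge2$ put
\[
R_{\delta,e}(\lambda)=
\begin{cases}
\lambda^{-\delta}(\ln\lambda)^e & \text{if }\delta<\frac12,\\
\lambda^{-1/2}(\ln\lambda)^{e+1} & \text{if }\delta=\frac12,\\
\lambda^{-1/2} & \text{if }\delta>\frac12.
\end{cases}
\]
Of two pairs $(\delta,e)$, the \emph{slower} is the one with the smaller $\delta$, or with the larger $e$ in case of a tie. Up to a constant, passing to a slower pair can only increase $R_{\delta,e}$. The strip in \eqref{stripmass} contains the disk $|z|<r$, so $(\delta_v,e_v)$ is always at least as slow as $(\epsilon,d)$. The main theorem is as follows.

\begin{theorem}\label{main}
There is a disk $B$ centered at the origin such that a) and b) hold for every $\alpha$ that satisfies \eqref{amp} and is supported in $B$.

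\noindent{\bf a)} For each unit vector $v$, each $H\ge0$, and all $\xi$ within distance $H$ of the line $\R v$,
\[
|K(\xi)|\le C_{v,H}\,A\,R_{\delta_v,e_v}(2+|\xi|).
\]
{\bf b)} If $(\delta,e)$ is the slowest of the pairs $(\delta_v,e_v)$, then for all $\xi$,
\[
|K(\xi)|\le C\,A\,R_{\delta,e}(2+|\xi|).
\]
{\bf c)} Let $m\ge0$ be integrable, and suppose that $m(z_0+z)\gtrsim g(z)$ for some $z_0$ and all small $z$. Let $K_m(\xi)=\int m(z)e^{i\xi\cdot z}\,dz$. Then whenever $\delta_v<1$,
\[
\limsup_{\lambda\to\infty}\ \lambda^{\delta_v}(\ln\lambda)^{-e_v}|K_m(\lambda v)|>0.
\]
In particular, if $\alpha\ge0$ and $\alpha$ has a positive lower bound near the origin, then a) is sharp when $\delta_v<\frac12$ and b) is sharp when $\delta<\frac12$.
\end{theorem}

When $\epsilon<\frac12$, every $\delta_v$ is less than $\frac12$, and Theorem \ref{main} together with Lemma \ref{strip}b) gives Theorem 1.3 of [G1]. When $\epsilon\ge\frac12$, only the directions perpendicular to lines of $\LL$ can have $\delta_v<\frac12$. Since $R_{\delta,e}(\lambda)\lesssim\lambda^{-1/2}(\ln\lambda)^2$ for $\delta\ge\frac12$, we obtain Theorems 1.4 and 1.5 of [G1]. Part c), applied to a sum of nonnegative local pieces, gives Theorem 1.6 there. It also shows that the logarithmic factors in the sharp estimates are necessary.

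The remaining result of [G1], Theorem 1.7, is not needed for the above, but it takes only a few more lines.

\begin{theorem}\label{Lp}
Suppose $g\in L^p$ near the origin, where $1<p\le\infty$, and let $\frac1p+\frac1{p'}=1$. If $\alpha$ is supported in a small enough disk, then $|K(\xi)|\lesssim A(2+|\xi|)^{-1/p'}$ when $p<\infty$, and $|K(\xi)|\lesssim A(2+|\xi|)^{-1}\ln(2+|\xi|)$ when $p=\infty$.
\end{theorem}

\section{Puiseux factorization and some consequences.}

By a \emph{Puiseux series} we mean a convergent power series $\rho$ in some $x^{1/N}$, with complex coefficients and no constant term, considered for small $x>0$. Its \emph{order} $\kappa$ is the exponent of its leading term. The zero series has order $\infty$, and we set $x^\infty=0$. Distinct real series are strictly ordered for small $x$. Termwise differentiation shows that for small $x$,
\begin{gather}
|\rho|\sim x^\kappa,\qquad |x\rho'|\lesssim|\rho|, \label{P1}\\
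\rho\lesssim x^2\rho''\qquad\text{if }\rho\ge0\text{ and }\kappa>1. \label{P2}
\end{gather}
We use the theorems of Weierstrass and Puiseux in the following combined form; see Chapter 1 of [C], or [PS].

\begin{theorem}\label{puiseux}
Let $f\not\equiv0$ be real analytic near the origin. Then there are an integer $k\ge0$, an analytic $U$ with $U(0,0)\ne0$, and finitely many Puiseux series $\rho_\nu$ (possibly none) such that, as convergent power series in some $x^{1/N}$ and $y$,
\[
f(x,y)=U(x,y)\,x^k\prod_\nu\,(y-\rho_\nu(x)).
\]
\end{theorem}

Take any finite family of lines through the origin that includes $\LL$ and the coordinate axes, and bisect each of the sectors between consecutive lines. Each resulting closed sector has angle at most $\pi/4$ and meets the lines of the family only along one edge, which we call its \emph{base}. Choose orthonormal coordinates in which the base is the positive $x$-axis and the sector lies above it, and truncate the sector to the triangle
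\[
T=\{0<x<a,\ 0<y<bx\},\qquad\text{where } 0<b\le1.
\]
When working on $T$ we express both $z=(x,y)$ and $\xi=(t,u)$ in these coordinates. The number $a$ is the same for all the triangles, and is always assumed to be sufficiently small. The triangles are disjoint, lie in $\{|z|<2a\}$, and cover almost all of $\{|z|<a\}$.

\begin{lemma}\label{factor}
On $T$ one has
\begin{equation}\label{form}
g=\chi_E\,V\,x^{\beta_0}\prod_{k}|y-\rho_k(x)|^{\beta_k},\qquad V\sim1,\qquad|\nabla V|\lesssim x^{-1},
\end{equation}
with real exponents and finitely many Puiseux series $\rho_k$ of order greater than $1$. Every boundary arc of $E$ that meets $T$ coincides there with the graph of a real $\rho_k$.
\end{lemma}

\begin{proof}
Factor each $f_i$ by Theorem \ref{puiseux}, and consider a root $\rho=cx^\kappa+\cdots$ of order $\kappa\le1$. If $\kappa=1$, the lowest order term of the identity $f_i(x,\rho(x))=0$ gives $F_i(1,c)=0$. Since $c\ne0$ and the sector meets the lines of $\LL$ only along its base, $c\notin[0,b]$. Hence $|y-\rho|\sim x^\kappa$ on $T$, and this is also clear if $\kappa<1$. So $W=x^{-\kappa}(y-\rho)$ satisfies $|W|\sim1$ and $|\nabla W|\lesssim x^{-1}$. We obtain \eqref{form} by collecting all the factors $|W|^{\gamma_i}$ and $|U|^{\gamma_i}$ into $V$.

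In any linear coordinates, a boundary arc of $E$ has a real analytic parametrization $(X(\tau),Y(\tau))$, $\tau\ge0$. If the arc meets $T$ for arbitrarily small $a$, its tangent ray lies in the closed sector and so is the base. Then $X=c\tau^N+\cdots$ with $c>0$, and $Y=o(X)$. Inverting $X^{1/N}$ exhibits the arc as the graph of a real Puiseux series of order greater than $1$. We add this series to the $\rho_k$, with exponent $\beta_k=0$.
\end{proof}

Let $\psi_1<\dots<\psi_M$ be the distinct positive series among the $\operatorname{Re}\rho_k$, where $M\ge0$, and put $\psi_0=0$ and $\psi_{M+1}=bx$. Their graphs cut $T$ into the \emph{cells}
\[
D_j=\{0<x<a,\ \psi_j(x)<y<\psi_{j+1}(x)\},\qquad 0\le j\le M.
\]
The function $\chi_E$ is constant on each cell, and from now on we consider only cells on which it equals $1$. We can parametrize $D_j$ by
\begin{equation}\label{interp}
y=(1-s)\psi_j(x)+s\psi_{j+1}(x),\qquad0<s<1.
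\end{equation}

The argument turns on the following absence of cancellation:
\begin{equation}\label{quad}
|w_1+w_2|\sim|w_1|+|w_2|\quad\text{if }w_1,w_2\text{ lie in a common closed quadrant of }\mathbb C.
\end{equation}
The numbers $\psi_j-\rho_k$ and $\psi_{j+1}-\rho_k$ do lie in a common closed quadrant, because their imaginary parts are equal and $\operatorname{Re}\rho_k$ is not strictly between $\psi_j$ and $\psi_{j+1}$. Thus for $y$ as in \eqref{interp},
\begin{equation}\label{nocancel}
|y-\rho_k|\sim(1-s)|\psi_j-\rho_k|+s|\psi_{j+1}-\rho_k|.
\end{equation}

\begin{lemma}\label{curves}
Each cell is swept out exactly once by a smooth family of graphs $y=y_s(x)$, $0<x<a_s$, with $\partial_sy_s>0$ and with the following property. If $G_s(x)=g(x,y_s(x))\,\partial_sy_s(x)$ and primes denote $x$-derivatives, then uniformly in $s$,
\begin{equation}\label{good}
|xy_s'|\lesssim y_s\lesssim x^2y_s'',\qquad|y_s'|\lesssim1,\qquad|xG_s'|\lesssim G_s.
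\end{equation}
\end{lemma}

\begin{proof}
On $D_j$ with $j<M$ we use the curves \eqref{interp}. On the top cell $D_M$, whose upper edge is straight, we use instead
\[
y_s=\psi_M+sx^2,\qquad0<s<\infty.
\]
In both cases $y_s$ is a positive combination of two fixed nonnegative series of order greater than $1$, so $|xy_s'|\lesssim y_s\lesssim x^2y_s''$ by \eqref{P1} and \eqref{P2}. In particular $y_s$ is convex and $y_s/x$ increases from $0$. The graph therefore lies in the cell exactly over an interval $(0,a_s)$, and there $|y_s'|\lesssim y_s/x\le1$.

Next, $y_s-\rho_k$ is a positive combination of two fixed series whose values lie in a common closed quadrant. We saw this above for $j<M$. For $j=M$ the two series are $x^2$ and $\psi_M-\rho_k$, and the latter has nonnegative real part. So \eqref{P1} and \eqref{quad} give
\[
|x(y_s-\rho_k)'|\lesssim|y_s-\rho_k|.
\]
Hence each factor $|y_s-\rho_k|^{\beta_k}$ of $G_s$ has logarithmic derivative $O(1/x)$. So do the other factors, which are $V(x,y_s(x))$, $x^{\beta_0}$ and the fixed positive series $\partial_sy_s$.
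\end{proof}

This is all the geometry that the oscillatory estimate requires. The rest of this section shows that the exponents in Theorem \ref{main} exist and have the stated properties.

\begin{lemma}\label{mass}
Let $D$ be a cell and let $h$ be either coordinate, $x$ or $y$. There are $\delta>0$ and $e\in\{0,1\}$, independent of $a$, such that $\int_{D\cap\{h<r\}}g\sim r^\delta|\ln r|^e$ for small $r$.
\end{lemma}

\begin{proof}
A finite sum of terms $r^\delta|\ln r|^e$ is comparable to the slowest one, so we are free to cut $D$ into finitely many pieces. We use the coordinates \eqref{interp}, on the top cell as well, and treat the half $s<\frac12$. The other half is the same with $1-s$ in place of $s$.

By \eqref{P1}, \eqref{interp} and \eqref{nocancel}, $y$ and each $|y-\rho_k|$ are comparable to expressions $x^{\kappa_1}+sx^{\kappa_2}$, and $\partial_sy$ is comparable to a power of $x$. Rescale $x$ and $s$ so that both range over $(0,1)$; this affects only constants. Each such expression is comparable to its larger term. So the square splits into finitely many regions
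\[
x^{\theta'}<s<x^{\theta},\qquad0\le\theta<\theta'\le\infty,
\]
on which $h$ and $g\,\partial_sy$ are comparable to monomials with real exponents. The substitution $(x,s)=(\sigma\tau,\sigma^\theta\tau^{\theta'})$, or $(x,s)=(\sigma,\sigma^\theta\tau)$ if $\theta'=\infty$, maps the unit square bijectively onto such a region and has monomial Jacobian. In the new variables,
\[
g\,dx\,dy\sim\sigma^{p_1-1}\tau^{p_2-1}\,d\sigma\,d\tau,\qquad h\sim\sigma^{q_1}\tau^{q_2}.
\]
Here $p_1,p_2>0$ because $g$ is integrable, while $q_1>0$ and $q_2\ge0$ because $h\lesssim x\le\sigma$. The integral of the monomial density over $\sigma^{q_1}\tau^{q_2}<r$ is
\[
\frac1{p_1}\int_0^1\min(1,r\tau^{-q_2})^{p_1/q_1}\,\tau^{p_2-1}\,d\tau\ \sim\ r^\delta|\ln r|^e,
\]
where $\delta=\min(p_1/q_1,p_2/q_2)$, and $e=1$ exactly when the two ratios agree. Multiplying $r$ by a constant does not change this order of magnitude, so the lemma follows.
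\end{proof}

\begin{proof}[Proof of Lemma \ref{disk}]
On every triangle $|z|\sim x$. Add Lemma \ref{mass} over the cells, with $h=x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strip}]
For a), include $\R v^\perp$ in the family of lines. Then $|z\cdot v|=y$ on the triangles based on this line, and $|z\cdot v|\sim x$ on all the others. Up to a null set, the square $|z\cdot v|,|z\cdot v^\perp|<c$ lies between the unions of the triangles with $a=c/2$ and with $a=2c$. Adding Lemma \ref{mass} over the cells gives \eqref{stripmass} for small $r$, with exponents independent of $c$. For the remaining $r<c$ both sides are comparable to $1$.

For b), suppose $v$ is perpendicular to no line of $\LL$, and rotate so that $v=(0,1)$. For small $\eta>0$ the double cone $|y|\le\eta|x|$ meets the lines of $\LL$ only at the origin. So near the origin, on each half of the cone, either $g=0$ or $g\sim|x|^\nu$, where $\nu=\sum\gamma_i\deg F_i$. The part of the strip with $|x|<r/\eta$ has mass comparable to $r^\epsilon|\ln r|^d$ by Lemma \ref{disk}. The rest lies in the cone, so if $g$ vanishes on both halves the pair is $(\epsilon,d)$. Otherwise, for small $c$ and $r$, the strip has mass comparable to
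\[
r^\epsilon|\ln r|^d+r\int_{r/\eta}^cx^\nu\,dx.
\]
Thus these $v$ produce at most two pairs, and there are only finitely many other $v$. The added term is $O(r^{\nu+2}+r|\ln r|)$. When it is present, integrating $g$ over the part of the cone in $|z|<r$ shows that $r^{\nu+2}\lesssim r^\epsilon|\ln r|^d$. Hence, up to constants, the mass of the strip lies between $r^\epsilon|\ln r|^d$ and $r^\epsilon|\ln r|^d+r|\ln r|$, which proves b).
\end{proof}

\section{Proofs of the upper bounds in Theorems 1.3 and 1.4.}

We need the Van der Corput lemma only for first and second derivatives ([S], p.~334).

\begin{lemma}\label{vdc}
Let $\Phi$ be real and $C^2$ on a bounded interval $I$, with $\Phi'$ monotone, and let $w$ be $C^1$ on $I$. If $|\Phi^{(k)}|\ge\lambda>0$ on $I$, where $k=1$ or $2$, then with an absolute constant $C$,
\[
\Big|\int_Iwe^{i\Phi}\Big|\le C\lambda^{-1/k}\Big(\sup_I|w|+\int_I|w'|\Big).
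\]
\end{lemma}

\begin{lemma}\label{oneD}
On an interval $(0,a)$ let $\psi>0$ be $C^2$, let $G>0$ be $C^1$ and integrable, and let $w$ be $C^1$. Suppose that
\[
|x\psi'|\lesssim\psi\lesssim x^2\psi'',\qquad|xG'|\lesssim G,\qquad|w|+|xw'|\lesssim A.
\]
Then, with a constant depending only on those in the hypotheses,
\[
\Big|\int_0^awG\,e^{i(tx+u\psi)}\,dx\Big|\lesssim A\int_0^a(1+|t|x+|u|\psi)^{-1/2}\,G\,dx.
\]
If $|u\psi'|\le|t|/2$ on $(0,a)$, the weight on the right can be replaced by $(1+|t|x)^{-1}$.
\end{lemma}

\begin{proof}
It suffices to prove the estimates on each interval $I=[\sigma,2\sigma)$ with $\sigma=a/2,a/4,\dots$. On $I$ we have $G\sim G(\sigma)$ and $\psi\sim\psi(\sigma)$, and the supremum and total variation of $wG$ are $O(AG(\sigma))$. The phase $\Phi=tx+u\psi$ has monotone derivative, and $|\Phi''|\gtrsim|u|\psi(\sigma)\sigma^{-2}$. By the trivial bound and Lemma \ref{vdc} with $k=2$, the integral over $I$ is at most a constant times
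\[
A\,\sigma G(\sigma)\,(1+|u|\psi(\sigma))^{-1/2}.
\]
If $|u\psi'|>|t|/2$ somewhere on $I$, then $|t|\sigma\lesssim|u|\psi(\sigma)$ and this is the bound we want. Otherwise $|\Phi'|\ge|t|/2$ on $I$, and the case $k=1$ gives the further bound $A\,\sigma G(\sigma)(1+|t|\sigma)^{-1}$. The smaller of the two bounds suffices. The second one also proves the last assertion.
\end{proof}

Let $K_T(\xi)=\int_T\alpha g\,e^{i\xi\cdot z}\,dz$ be the contribution of a triangle $T$.

\begin{lemma}\label{tri}
In the coordinates of $T$,
\begin{equation}\label{key}
|K_T(\xi)|\lesssim A\int_T(1+|t|x+|u|y)^{-1/2}\,g\,dx\,dy.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{curves} and Fubini's theorem, a cell contributes
\[
\int\Big(\int_0^{a_s}\alpha(x,y_s(x))\,G_s(x)\,e^{i(tx+uy_s(x))}\,dx\Big)\,ds.
\]
By \eqref{amp} and \eqref{good}, Lemma \ref{oneD} applies to the inner integral for almost every $s$, with uniform constants. Now return to the variables $(x,y)$ and add over the cells.
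\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a) and b)]
Use the triangles determined by $\LL$ and the axes. Fix $a$ so small that Lemma \ref{tri} holds and $2a<c_\omega$ for the unit normal $\omega$ to each base. Let $B=\{|z|<a\}$, so that $K=\sum_TK_T$. Since $|K|\lesssim A$, we may assume that $|\xi|$ is large.

Suppose that a function $h$ satisfies $0<h<1$ on $T$ and $\int_{T\cap\{h<r\}}g\lesssim r^\delta|\ln r|^e$ for small $r$. Splitting $T$ into the sets where $2^{-j}\le h<2^{1-j}$ gives, for $\lambda\ge2$,
\begin{equation}\label{sum}
\int_T(1+\lambda h)^{-1/2}g\ \lesssim\ \lambda^{-1/2}\sum_{2\le2^j\le\lambda}2^{j(\frac12-\delta)}j^e+\sum_{2^j>\lambda}2^{-j\delta}j^e\ \lesssim\ R_{\delta,e}(\lambda).
\end{equation}
On $T$ we have $x>y=|z\cdot\omega|$, and so $|t|x+|u|y\ge|\xi|\,|z\cdot\omega|$. Therefore \eqref{key}, Lemma \ref{strip}, and \eqref{sum} with $h=|z\cdot\omega|$ give
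\begin{equation}\label{all}
|K_T(\xi)|\lesssim A\,R_{\delta_\omega,e_\omega}(|\xi|).
\end{equation}
Adding over the triangles proves b).

For a), if $v=\pm\omega$ then \eqref{all} is already the desired bound for $K_T$. If not, $v$ has a nonzero component along the base of $T$, so $|t|\sim|\xi|$ for large $\xi$ within distance $H$ of $\R v$. Then $|t|x\sim|\xi||z|$. Now \eqref{key}, Lemma \ref{disk}, and \eqref{sum} with $h=|z|$ give
\[
|K_T(\xi)|\lesssim A\,R_{\epsilon,d}(|\xi|)\lesssim A\,R_{\delta_v,e_v}(|\xi|).
\]
Adding over the triangles proves a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
Consider a cell $D_j$, and let $C_0\ge 1$ bound the slopes $|y_s'|$. If $|t|\ge2C_0|u|$, we can use the last assertion of Lemma \ref{oneD} in the proof of Lemma \ref{tri}. The cell then contributes at most a constant times
\begin{equation}\label{first}
A\int_{D_j}(1+|\xi|h)^{-1}g,
\end{equation}
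with $h=x$.

Otherwise $|u|\sim|\xi|$, and we take $h=\min(y-\psi_j,\psi_{j+1}-y)$. On $D_j$ we have $h\le x$ and $h\le|y-\rho_k|$ for every $k$, so $|h\,\partial_y\alpha|\le A$ and, by \eqref{form}, $|h\,\partial_yg|\lesssim g$. On each half of each vertical segment of $D_j$, use $h$ as the variable. The phase is linear, so the last assertion of Lemma \ref{oneD} applies, with zero coefficient on $\psi$. Integrating in $x$ gives \eqref{first} again.

In both cases H\"older's inequality bounds \eqref{first} by a constant times
\[
A\,\|g\|_{L^p(D_j)}\Big(\int_0^1(1+|\xi|\tau)^{-p'}\,d\tau\Big)^{1/p'},
\]
which has the required size.
\end{proof}

\section{Proof of sharpness.}

We prove Theorem \ref{main}c). Translating $m$ does not change $|K_m|$, so let $z_0=0$. The function
\[
\int_{-1}^1(1-|\tau|)e^{i\tau\theta}\,d\tau=\Big(\frac{\sin(\theta/2)}{\theta/2}\Big)^2
\]
is nonnegative, and is at least $\frac12$ for $|\theta|\le1$. Put $\theta=\Lambda\,z\cdot v$ and integrate against $m(z)\,dz$. Since $m\ge0$ and $|K_m|$ is even,
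\[
\frac12\int_{|z\cdot v|<1/\Lambda}m\ \le\ \int_{-1}^1(1-|\tau|)K_m(\tau\Lambda v)\,d\tau\ \le\ \frac2\Lambda\int_0^\Lambda|K_m(\lambda v)|\,d\lambda.
\]
By Lemma \ref{strip}, the left side is at least a positive constant times $\Lambda^{-\delta_v}(\ln\Lambda)^{e_v}$ for large $\Lambda$. Suppose $K_m(\lambda v)$ were $o(\lambda^{-\delta_v}(\ln\lambda)^{e_v})$. Since $K_m$ is bounded and $\delta_v<1$, the right side would be $o(\Lambda^{-\delta_v}(\ln\Lambda)^{e_v})$, a contradiction.

Taking $m=\alpha g$ shows that a) is sharp. Taking in addition a direction $v$ that attains the slowest pair shows that b) is sharp. This completes the proof of Theorem \ref{main}. \qed

\section*{References.}

\begin{list}{}{\setlength{\leftmargin}{4.5em}\setlength{\labelwidth}{4em}\setlength{\itemsep}{2pt}}
\item[{[BGZZ]}] S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.

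\item[{[BN]}] G. Binyamini, D. Novikov, \emph{The Yomdin--Gromov algebraic lemma revisited}, arXiv:2009.02082.

\item[{[C]}] E. Casas-Alvero, \emph{Singularities of plane curves}, London Math. Soc. Lecture Note Series {\bf 276}, Cambridge University Press, 2000.

\item[{[G1]}] M. Greenblatt, \emph{Convolution kernels of 2D Fourier multipliers based on real analytic functions}, arXiv:1605.08136.

\item[{[G2]}] M. Greenblatt, \emph{Resolution of singularities in two dimensions and the stability of integrals}, Adv. Math. {\bf 226} (2011), no. 2, 1772--1802.

\item[{[G3]}] M. Greenblatt, \emph{Uniform bounds for Fourier transforms of surface measures in $\R^3$ with nonsmooth density}, arXiv:1401.7969.

\item[{[G4]}] M. Greenblatt, \emph{Van der Corput lemmas and Fourier transforms of irregular hypersurface measures}, arXiv:1409.4059.

\item[{[G5]}] M. Greenblatt, \emph{A method for bounding oscillatory integrals in terms of non-oscillatory integrals}, arXiv:2210.09093.

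\item[{[G6]}] M. Greenblatt, \emph{Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$}, arXiv:2606.30446.

\item[{[PS]}] D. H. Phong, E. M. Stein, \emph{The Newton polyhedron and oscillatory integral operators}, Acta Math. {\bf 179} (1997).

\item[{[S]}] E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, NJ, 1993.
\end{list}

\end{document}
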